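\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\li}{li}

\title{\bf The exact exponent in the mean square of Hooley's
Delta function twisted by two characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-principal Dirichlet characters $\chi_1,\chi_2$, put
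\[
\Delta_3(n,\chi_1,\chi_2):=\sup_{\bu\in\R^2,\ \mathbf v\in[0,1]^2}
\Big|\sum_{\substack{d_1d_2\mid n\\ \e^{u_j}<d_j\le \e^{u_j+v_j}}}
\chi_1(d_1)\chi_2(d_2)\Big|.
\]
We determine the exact power of $\log x$ in the weighted second moment of this
function, whatever the mean value of the weight on the primes, and for all such
pairs of characters. If $\chi_1\overline{\chi_2}$ is non-principal, the
unweighted mean square is $(\log x)^{\beta+o(1)}$ with an explicit constant
$\beta\approx0.0025$. Lartaux had obtained the upper bound $0.218$ for the
exponent and left open whether it is zero.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notation and statement of the theorems}

Hooley's function \cite{H}
\[
\Delta(n):=\max_{u\in\R}\#\{d\mid n:\ \e^u<d\le\e^{u+1}\}
\]
measures how tightly the divisors of $n$ cluster. Its analogue $\Delta_3(n)$ is
the largest number of pairs $(d_1,d_2)$ with $d_1d_2\mid n$ in a box
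$\e^{u_j}<d_j\le\e^{u_j+1}$. Hall and Tenenbaum \cite{HT} showed that, for fixed
$y>0$,
\begin{equation}\label{HT}
\sum_{n\le x}y^{\omega(n)}\Delta_3(n)=x(\log x)^{\max\{y-1,\,3y-3\}+o(1)}.
\end{equation}
Write $\log_k$ for the $k$-fold iterated logarithm. The upper bound for the mean
of $\Delta$ itself was lowered to $\e^{O(\sqrt{\log_2x})}$ by La Bret\`eche and
Tenenbaum \cite{BT2}, and then to a power of $\log_2x$ by Koukoulopoulos and Tao
\cite{KT}.

In \cite{BT1}, La Bret\`eche and Tenenbaum twisted $\Delta$ by a real
non-principal character and proved square-root cancellation on average: the mean
square of the twisted function carries the same power of $\log x$ as the mean of
$\Delta$. Lartaux treated complex characters in \cite{L1}, and took up the
two-dimensional problem in \cite{L2}. For a pair $\bchi=(\chi_1,\chi_2)$ of
non-principal characters, set
\[
\Delta_3(n,\bchi,\bu,\mathbf v):=
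\sum_{\substack{d_1d_2\mid n\\ \e^{u_j}<d_j\le\e^{u_j+v_j}}}\chi_1(d_1)\chi_2(d_2),
\quad
\Delta_3(n,\bchi):=\sup_{\substack{\bu\in\R^2\\ \mathbf v\in[0,1]^2}}
|\Delta_3(n,\bchi,\bu,\mathbf v)|.
\]

We keep the weights of \cite{L2}. Given $A,c>0$ and $0<\eta<1$, the class
$\mathcal M_A(\bchi,c,\eta)$ consists of the multiplicative functions $g\ge0$
such that $g(p^k)\le A^k$, $g(n)\ll_\varepsilon n^\varepsilon$ for all
$\varepsilon>0$, and, for some $y=y(g)>0$,
\begin{equation}\label{class}
\sum_{p\le x,\ \chi(p)=\zeta}g(p)=\frac yr\li(x)+O\big(x\e^{-2c(\log x)^\eta}\big).
\end{equation}
Here $\chi$ is any of $\chi_1,\chi_2,\chi_1\overline{\chi_2}$, the integer $r$ is
its order, and $\zeta^r=1$. We study
\[
\gS(x,g,\bchi):=\sum_{n\le x}g(n)\Delta_3(n,\bchi)^2 .
\]
When $\chi_1\overline{\chi_2}$ is non-principal, the main theorem of \cite{L2}
states that
\begin{equation}\label{Lartaux}
\gS(x,g,\bchi)\ll x(\log x)^{\max\{y-1,\,(\rho+2)y-2,\,3y-3\}}
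\e^{O(\sqrt{\log_2x\log_3x})},
\end{equation}
with $\rho:=\sqrt3/\pi-1/3\approx0.218$. To our knowledge this has not been
improved since.

Define
\[
f(\vt):=\max\big(1,|1+\e^{i\vt}|^2\big),\qquad
m(s):=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}f(\vt)^s\dd\vt\Big)^{1/s},
\]
\[
\lambda(y):=\min_{1\le s\le2}\Big\{y\,m(s)+\frac1s\Big\},
\]
and
\[
\beta(y,\bchi):=
\begin{cases}
\max\{y-1,\ \lambda(y)-3,\ 3y-3\}&\text{if $\chi_1\overline{\chi_2}$ is non-principal},\\
\max\{y-1,\ 4y-3,\ 5y-4\}&\text{if $\chi_1\overline{\chi_2}$ is principal}.
\end{cases}
\]

\begin{theorem}\label{upper}
Let $\bchi$ be a pair of non-principal Dirichlet characters, let
$g\in\mathcal M_A(\bchi,c,\eta)$, and put $y=y(g)$. There is a constant
$\alpha>0$ such that, for $x\ge16$,
\[
\gS(x,g,\bchi)\ll x(\log x)^{\beta(y,\bchi)}\e^{\alpha\sqrt{\log_2x}}.
\]
\end{theorem}

Since $m(1)=\rho+2$, the choice $s=1$ gives back the exponent in
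\eqref{Lartaux}. Our second theorem shows that the new exponent is always the
right one.

\begin{theorem}\label{lower}
Under the same hypotheses, there is a constant $\alpha>0$ such that, for $x\ge16$,
\[
\gS(x,g,\bchi)\gg x(\log x)^{\beta(y,\bchi)}\e^{-\alpha\sqrt{\log_2x}}.
\]
\end{theorem}

For $g(n)=\mu(n)^2y^{\omega(n)}$, the lower bounds in \cite{L2} have the
exponents $\max\{y-1,3y-3\}$ and $\max\{y-1,5y-4\}$ in the two respective cases,
without our last factor. With \eqref{Lartaux}, they settle the first case outside
the interval $1/(1+\rho)<y<1/(1-\rho)$. No upper bound is given there in the
second case. The terms $\lambda(y)-3$ and $4y-3$ are new. We do not determine the
size of $\gS$ beyond the factor $\e^{O(\sqrt{\log_2x})}$.

The upper bound uses the differential method of \cite{HT,BT1}. From \cite{L2} we
take the passage to mean squares along three families of lines, and the function
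$f$. In \cite{L2}, a supremum over lines is moved inside an integral over
frequencies, and this is the source of the exponent $\rho$. We avoid that
exchange by proving a recursion for the mean squares themselves. It shows that
they can be unusually large only because of a single frequency, whose
contribution we then bound in $L^s$.

For the lower bound we find such a frequency, by estimating the maximum of a
random Euler product. The tool is the second moment method with a barrier, due to
Bramson \cite{Br} and applied to Euler products by Arguin, Belius and Harper
\cite{ABH} and by Harper \cite{Ha}.

\subsection{Application to square-root cancellation}

Lartaux \cite[\S1.1]{L2} left open whether the exponent for $\Delta_3(n,\bchi)^2$
always agrees with that in \eqref{HT}, and singled out the case $y=1$. The answer
is negative, although the exceptional range is very short.

\begin{corollary}\label{cor}
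Suppose that $\chi_1,\chi_2,\chi_1\overline{\chi_2}$ are non-principal. The set
of $y>0$ with $\beta(y,\bchi)\ne\max\{y-1,3y-3\}$ is an open interval which
contains $1$ and lies in $(0.998,1.006)$. Moreover
\[
\sum_{n\le x}\Delta_3(n,\bchi)^2=x(\log x)^{\beta}\e^{O(\sqrt{\log_2x})},
\qquad 0.0018<\beta:=\lambda(1)-3<0.0026 .
\]
\end{corollary}

This follows from the two theorems and Lemma~\ref{num} below. Numerically,
$\beta\approx0.0025$ and the interval is about $(0.9983,1.0049)$.

\section{Preliminary lemmas}

Implied constants may depend on $g,\bchi,A,c,\eta$. We may assume that $x$ is
large, and we put
\[
L:=\log x,\quad q:=\lceil\sqrt{\log L}\,\rceil,\quad t_0:=(\log L)^{2/\eta},
\quad T:=\e^{t_0},\quad \delta:=L^{-27A}.
\]
The notation $X\lesssim Y$ means $X\le\e^{O(q)}Y$. Thus $L^{O(1/q)}\lesssim1$ and
$(\log L)^{O(1)}\lesssim1$. We let $\chi_0$ be the constant function $1$, and
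denote by $r_{jk}$ the order of $\chi_k\overline{\chi_j}$, for distinct
$j,k\in\{0,1,2\}$. Only $r_{12}=r_{21}$ can equal $1$. We abbreviate
$\gS(x,g,\bchi)$ to $\gS$.

\subsection{From the supremum norm to an $L^{2q}$ norm}

Let $\mathcal N$ be the set of squarefree $n\le x$ whose prime factors all exceed
$T$, and such that $|\log(d/d')|\ge\delta$ for any two distinct divisors $d,d'$
of $n$.

\begin{lemma}\label{red}
We have
$\displaystyle\gS\lesssim\frac xL\Big(1+\sum_{n\in\mathcal N}
\frac{g(n)\Delta_3(n,\bchi)^2}{n}\Big)$.
\end{lemma}

\begin{proof}
For $(n,n')=1$ we have $\Delta_3(nn',\bchi)\le\tau_3(n')\Delta_3(n,\bchi)$. The
growth conditions on $g$ give
$\sum_{p^k\le z}g(p^k)\tau_3(p^k)^2\log p^k\ll z$. Writing
$L=\log(x/n)+\sum_{p^k\|n}\log p^k$, we obtain
\[
L\,\gS\ll x\sum_{n\le x}\frac{g(n)\Delta_3(n,\bchi)^2}{n}.
\]
By the same inequality for $\Delta_3$, removing from $n$ the prime powers
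$p^k\|n$ with $p\le T$ or $k\ge2$ costs a factor $\ll t_0^{9A}\lesssim1$.

If one of the remaining integers has two divisors with
$0<|\log(d/d')|<\delta$, we may take them coprime. Then $n=pn'$, where $\log p$
is within $\delta$ of one of the $3^{\omega(n')}$ numbers $\log(a/b)$ with
$ab\mid n'$. The sum of $1/p$ over the primes $p>T$ in one such window is
$\ll\delta+1/T\ll\delta$. As $\Delta_3(n,\bchi)^2\le9^{\omega(n)}$, these
integers contribute $\ll\delta\prod_{p\le x}(1+27A/p)\ll1$.
\end{proof}

We now spread each prime over a short interval. Put $\delta':=\delta/(4L)$. For
$p>T$, let $\nu_p$ be the law of the point $w=(t,z_1,z_2)$, where $t$ is uniform
on $[\log p,\log p+\delta']$ and $z_j=\chi_j(p)$. Set $z_0:=1$ and
\[
\nu:=\sum_{p>T}\frac{g(p)}p\,\nu_p .
\]
A \emph{configuration} is a finite sequence $\bw=(w_1,\dots,w_h)$ of such points,
and $\Lambda=\Lambda(\bw)$ denotes $1$ plus the sum of their first coordinates.
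For a symmetric function $N\ge0$ of configurations, define
\[
I_\sigma[N]:=\sum_{h\ge0}\frac1{h!}\int N(\bw)\,\e^{-\sigma(\Lambda(\bw)-1)}
\dd\nu(w_1)\cdots\dd\nu(w_h).
\]
Throughout, $1/L\le\sigma\le1$.

Let $\be_0=(0,0)$, $\be_1=(1,0)$, $\be_2=(0,1)$. To a point $w$ we attach the
measure on $\R^2$ with mass $z_j$ at $t\be_j$ for $j=0,1,2$. We let $\mu_\bw$ be
the convolution of these measures over the points of $\bw$. Finally, put
\[
K(\bu):=\e^{-u_1-u_2}\mathbf 1_{[0,1)^2}(\bu),\qquad F=F_\bw:=\mu_\bw*K,\qquad
N_0:=\|F\|_{2q}^2 .
\]
The function $F$ is supported in $[0,\Lambda]^2$.

\begin{lemma}\label{sup}
We have $\gS\lesssim xL^{-1}\big(1+I_{1/L}[N_0]\big)$.
\end{lemma}

\begin{proof}
Let $n=p_1\cdots p_h\in\mathcal N$, and take $w_j$ in the support of $\nu_{p_j}$
for each $j$. Since $h\le L$, we have $\Lambda-1\le2L$. By Lemma~\ref{red}, it is
therefore enough to prove that $\Delta_3(n,\bchi)^2\lesssim N_0(\bw)$.

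For $d\mid n$, let $t(d)$ be the sum of the first coordinates of the $w_j$ with
$p_j\mid d$. Then $0\le t(d)-\log d\le\delta/4$. So the $t(d)$ are ordered like
the divisors, and are more than $\delta/2$ apart. Hence each sum
$\Delta_3(n,\bchi,\bu,\mathbf v)$ is the $\mu_\bw$-measure of a product of two
half-open intervals of length at most $2$.

The function $\mathbf 1_{[0,v)}$ is the convolution of $\e^{-u}\mathbf 1_{u\ge0}$
with a measure of total variation at most $2+v$: mass $1$ at $0$, mass $-1$ at
$v$, and Lebesgue measure on $[0,v)$. Therefore
\[
\Delta_3(n,\bchi)\le16\|F^\infty\|_\infty,\qquad\text{where }
F^\infty:=\mu_\bw*\big(\e^{-u_1-u_2}\mathbf 1_{u_1,u_2\ge0}\big).
\]
On each cell of the grid formed by the $t(d)$, the function $F^\infty$ is a
constant multiple of $\e^{-u_1-u_2}$. It follows that
$|F^\infty|\ge\e^{-1}\|F^\infty\|_\infty$ on a square of side $\delta/2$, so that
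$\|F^\infty\|_\infty\ll\delta^{-1/q}\|F^\infty\|_{2q}$. Lastly,
\[
F^\infty(\bu)=\sum_{k_1,k_2\ge0}\e^{-k_1-k_2}F(u_1-k_1,u_2-k_2),
\]
whence $\|F^\infty\|_{2q}\ll\|F\|_{2q}$.
\end{proof}

Three further norms are needed. Fix $s\in[1,2]$ and an ordering $(j,k,l)$ of
$\{0,1,2\}$. Use the coordinates $(a,b)$ defined by
$\bu=a(\be_l-\be_j)+b(\be_k-\be_j)$. This change of variables preserves Lebesgue
measure, and $|a|,|b|\le2\Lambda$ on the support of $F$. Set
\[
\widetilde F(a,\vt):=\int_\R F(a,b)\e^{-ib\vt}\dd b,\quad
U(\vt):=\|\widetilde F(\cdot,\vt)\|_{2q}^2,\quad
V(\vt):=\|\widetilde F(\cdot,\vt)\|_2^2,
\]
and, for an interval $\Omega\subset\R$,
\[
N_1:=\Big(\int_\R\Big(\int_\R|F(a,b)|^2\dd b\Big)^q\dd a\Big)^{1/q},\quad
N_2(\Omega):=\|U\|_{L^s(\Omega)},\quad N_3:=\|F\|_2^2 .
\]
The quantities $N_1$ and $N_2$ depend on the ordering.

When a point $w$ is appended to $\bw$, the function $F$ becomes, up to a
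translation and a factor of modulus $1$,
\begin{equation}\label{add}
F(a,b)+\zeta F(a,b-t)+\zeta'F(a-t,b),\qquad
\zeta:=z_k\overline{z_j},\quad\zeta':=z_l\overline{z_j}.
\end{equation}
Each $N\in\{N_0,N_1,N_2(\Omega),N_3\}$ is the square of a translation-invariant
seminorm of $F$. Also $\widetilde K(a,\vt)\ll1/(1+|\vt|)$. Hence
\begin{equation}\label{triv}
N(\bw,w)\le9N(\bw),\qquad N(\bw)\ll9^h,\qquad N_2(\Omega)\ll9^h|\Omega|^{1/s}.
\end{equation}

\subsection{Sums over primes and Parseval's formula}

\begin{lemma}\label{primes}
Let $r=r_{jk}$ and $\zeta^r=1$. For $t_0\le\ell\le\ell'$ and $|\xi|\le L$,
\begin{equation}\label{ps}
\sum_{\substack{\ell<\log p\le\ell'\\ \chi_k\overline{\chi_j}(p)=\zeta}}
\frac{g(p)}{p^{1-i\xi}}
=\frac yr\int_\ell^{\ell'}\frac{\e^{i\xi t}}t\dd t+O\big(\e^{-c\ell^\eta}\big).
\end{equation}
Under the restriction of $\nu$ to $\{z_k\overline{z_j}=\zeta\}$, the coordinate
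$t$ has a density which is at most $\{1+O(1/L)\}y/(rt)$, with equality for
$t\ge t_0+\delta'$.
\end{lemma}

\begin{proof}
Partial summation from \eqref{class} gives \eqref{ps} with error
$O(L\ell\,\e^{-2c\ell^\eta})$. This is acceptable because
$\ell^\eta\ge(\log L)^2$. The density at $t$ is $1/\delta'$ times the sum
\eqref{ps} with $\xi=0$, $\ell=\max(t_0,t-\delta')$ and $\ell'=t$. It remains to
note that $t\e^{-c\ell^\eta}/\delta'\ll1/L$.
\end{proof}

Until the end of Section~4, $\E$ denotes the expectation over two independent
variables: $t$, with density $\sigma\e^{-\sigma t}$ on $(0,\infty)$, and $\zeta$,
uniform on the $r_{jk}$-th roots of unity. Define
\[
N^+(\bw):=\frac\sigma y\int N(\bw,w)\,t\,\e^{-\sigma t}\dd\nu(w).
\]
By symmetry in the points of a configuration,
\begin{equation}\label{deriv}
-\frac{\mathrm d}{\mathrm d\sigma}I_\sigma[N]=I_\sigma[(\Lambda-1)N]
=\frac y\sigma I_\sigma[N^+].
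\end{equation}
By Lemma~\ref{primes},
\begin{equation}\label{dom}
N(\bw,w)\le H(t,z_k\overline{z_j})\ \text{ for all }w
\quad\Longrightarrow\quad N^+(\bw)\le\{1+O(1/L)\}\,\E H .
\end{equation}
For the four functions in \eqref{triv}, this gives $N^+\le10N$. Combining
\eqref{deriv} with $\Lambda^\epsilon\le\sigma^{-\epsilon}(1+\sigma\Lambda)$, we
obtain
\begin{equation}\label{Lam}
I_\sigma[\Lambda^\epsilon N]\ll\sigma^{-\epsilon}I_\sigma[N]
\qquad(0\le\epsilon\le1).
\end{equation}
Put
\[
\gamma:=3y\quad\text{if }r_{12}\ge2,\qquad
\gamma:=\max\{4y,5y-1\}\quad\text{if }r_{12}=1 .
\]

\begin{lemma}\label{N3}
We have $I_\sigma[N_3]\lesssim\sigma^{-\gamma}$.
\end{lemma}

\begin{proof}
By Parseval's formula,
\[
N_3\ll\int_{\R^2}\frac{|\widehat{\mu_\bw}(\vt_1,\vt_2)|^2}
{(1+\vt_1^2)(1+\vt_2^2)}\dd\vt_1\dd\vt_2 .
\]
As $\widehat{\mu_\bw}$ is a product over the points of $\bw$,
\[
I_\sigma\big[|\widehat{\mu_\bw}(\vt_1,\vt_2)|^2\big]
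=\exp\int|1+z_1\e^{-it\vt_1}+z_2\e^{-it\vt_2}|^2\e^{-\sigma t}\dd\nu .
\]
Expand the square and apply Lemma~\ref{primes}. Uniformly in $\vt_1,\vt_2$, the
last integral equals
\[
3yJ(0)+2y\mathbf 1_{r_{12}=1}J(\vt_1-\vt_2)+O(1),\qquad
J(\xi):=\int_{t_0}^\infty\e^{-\sigma t}\cos(\xi t)\frac{\dd t}t .
\]
Integration by parts on $t\ge1/(\sigma+|\xi|)$ shows that
$J(\xi)\le\log^+\{1/(\sigma+|\xi|)\}+O(1)$. This proves the lemma if
$r_{12}\ge2$. If $r_{12}=1$, there is the additional factor
$1+\int_0^1(\sigma+\xi)^{-2y}\dd\xi\lesssim\max(1,\sigma^{1-2y})$.
\end{proof}

\subsection{H\"older inequalities}

For $x_0,x_1,x_2\ge0$ we have
\begin{equation}\label{three}
(x_0+x_1+x_2)^{2q}\le\e^4\sum_jx_j^{2q}+9^qq^2\sum_{j\ne k}x_j^{2q-2}x_k^2 .
\end{equation}
Indeed, suppose that $x_0$ is the largest. If $x_1,x_2\le x_0/q$, the left side
is at most $\e^4x_0^{2q}$. Otherwise it is at most
$9^qx_0^{2q}\le9^qq^2x_0^{2q-2}\max(x_1,x_2)^2$.

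Put $B:=36^qq^2$ and $\sigma_*:=B\e^q\sigma$, so that $\sigma_*\lesssim\sigma$.

\begin{lemma}\label{shift}
For a non-negative function $\phi\in L^2(\R)\cap L^{2q}(\R)$,
\[
B\,\E\int_\R\phi(a)^{2q-2}\phi(a\pm t)^2\dd a
\le\|\phi\|_{2q}^{2q}+\sigma_*^q\|\phi\|_2^{2q}.
\]
\end{lemma}

\begin{proof}
Write $X=\|\phi\|_{2q}^{2q}$ and $Y=\|\phi\|_2^{2q}$. The density of $t$ is at
most $\sigma$. By the inequalities of H\"older and Young, the left side is
therefore at most
\[
B\sigma\int\phi^{2q-2}\int\phi^2\le B\sigma X^{1-1/(q-1)}Y^{1/(q-1)}
\le X+(B\sigma)^{q-1}Y .
\]
To conclude, use $1/\sigma\le L\le\e^{q^2}$.
\end{proof}

\begin{lemma}\label{rec0}
With the sum taken over the six orderings,
\[
N_0^+\le\{1+O(1/q)\}N_0+O\Big(\sigma_*\sum N_1\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{add} and \eqref{three}, $N_0(\bw,w)^q$ is at most
\[
H(t)^q:=3\e^4N_0^q+B\sum_{j\ne k}\int_{\R^2}|F(\bu)|^{2q-2}
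|F(\bu-t(\be_k-\be_j))|^2\dd\bu .
\]
Apply Lemma~\ref{shift} on each line parallel to $\be_k-\be_j$, and integrate
over the lines. This gives $\E H^q\ll N_0^q+\sigma_*^q\sum N_1^q$. The result
follows from \eqref{dom} and $\E H\le(\E H^q)^{1/q}$, since the $q$-th root of an
absolute constant is $1+O(1/q)$.
\end{proof}

The next lemma is the main step in the upper bound.

\begin{lemma}\label{rec1}
We have
$N_1^+\le\{2+O(1/q)\}N_1+O\big(\sigma_*\{N_3+\Lambda^{1/s}N_2(\R)\}\big)$.
\end{lemma}

\begin{proof}
Put
\[
G(a):=\|F(a,\cdot)\|_2,\quad S(a):=\sup_{\vt\in\R}|\widetilde F(a,\vt)|,\quad
R(a,t):=\int_\R F(a,b)\overline{F(a,b-t)}\dd b .
\]
Then $|R|\le G^2$. For fixed $a$, the first two terms of \eqref{add} together
have $L^2$ norm at most $Q(a,t):=(2G(a)^2+2|R(a,t)|)^{1/2}\le2G(a)$. Thus
\[
N_1(\bw,w)^q\le H(t)^q:=\int_\R\{Q(a,t)+G(a-t)\}^{2q}\dd a .
\]
We expand by \eqref{three}. In the mixed terms we use $Q\le2G$ and
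Lemma~\ref{shift} with $\phi=G$. This gives
\begin{equation}\label{Hq}
\E H^q\ll N_1^q+\sigma_*^qN_3^q+\int_\R\E\,Q(a,t)^{2q}\dd a .
\end{equation}
According as $|R|\le G^2/q$ or not, $Q^{2q}$ is at most $\e2^qG^{2q}$ or
$4^qq^2G^{2q-4}|R|^2$. By Parseval's formula,
\[
\E|R(a,t)|^2\le\frac\sigma{2\pi}\int_\R|\widetilde F(a,\vt)|^4\dd\vt
\le\sigma G(a)^2S(a)^2 .
\]
Consequently
\begin{equation}\label{Qq}
\E Q^{2q}\le\e2^qG^{2q}+\sigma_*G^{2q-2}S^2\ll2^qG^{2q}+\sigma_*^qS^{2q}.
\end{equation}

Since $F(a,\cdot)$ is supported in $[-2\Lambda,2\Lambda]$, the function
$\widetilde F(a,\cdot)$ equals its convolution with
$\sin(2\Lambda\vt)/(\pi\vt)$. H\"older's inequality then gives Nikolskii's bound
$S(a)\ll\Lambda^{1/(2s)}\|\widetilde F(a,\cdot)\|_{2s}$. As $s\le q$, Minkowski's
integral inequality yields
\[
\|S\|_{2q}^2\ll\Lambda^{1/s}
\Big\|\,\big\||\widetilde F|^2\big\|_{L^s(\mathrm d\vt)}\Big\|_{L^q(\mathrm da)}
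\le\Lambda^{1/s}
\Big\|\,\big\||\widetilde F|^2\big\|_{L^q(\mathrm da)}\Big\|_{L^s(\mathrm d\vt)}
=\Lambda^{1/s}N_2(\R).
\]
Insert \eqref{Qq} in \eqref{Hq}, take $q$-th roots, and apply \eqref{dom}.
\end{proof}

For the last recursion, put
$\kappa(\vt):=\big(\E f(\arg\zeta-t\vt)^s\big)^{1/s}$.

\begin{lemma}\label{rec2}
We have
$N_2(\Omega)^+\le\{1+O(1/q)\}\|\kappa U\|_{L^s(\Omega)}
+O\big(\sigma_*\|V\|_{L^s(\Omega)}\big)$.
\end{lemma}

\begin{proof}
Fix $\vt$, and write $\phi:=|\widetilde F(\cdot,\vt)|$ and
$f_*:=f(\arg\zeta-t\vt)$. The Fourier transform of \eqref{add} in $b$ has modulus
at most
\[
|1+\zeta\e^{-it\vt}|\,\phi(a)+\phi(a-t)\le f_*^{1/2}\{\phi(a)+\phi(a-t)\}.
\]
So the new value of $U(\vt)$ is at most $f_*Y$, where
$Y:=\|\phi+\phi(\cdot-t)\|_{2q}^2$. By \eqref{three} and Lemma~\ref{shift},
$\E Y^q\ll U(\vt)^q+\sigma_*^qV(\vt)^q$.

Define $s'$ by $1/s=1/s'+1/q$. Since $1\le f_*\le4$ and $s'=s+O(1/q)$, we have
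$(\E f_*^{s'})^{1/s'}\le\{1+O(1/q)\}\kappa(\vt)$. By H\"older's inequality,
\[
\big(\E(f_*Y)^s\big)^{1/s}\le\{1+O(1/q)\}\kappa(\vt)U(\vt)+O(\sigma_*V(\vt)).
\]
Finally,
$\E\|f_*Y\|_{L^s(\Omega)}\le\big(\int_\Omega\E(f_*Y)^s\dd\vt\big)^{1/s}$, and
\eqref{dom} completes the proof.
\end{proof}

\subsection{Fundamental lemmas}

\begin{lemma}\label{ode}
Let $N$ be one of the functions in \eqref{triv}, and let $\kappa_0,\gamma_0$ be
real constants. Suppose that $I_1[N]\ll C$ and that, for $1/L\le\sigma\le1$,
\[
N^+\le\{\kappa_0+O(1/q)\}N+R_\sigma,\qquad
I_\sigma[R_\sigma]\lesssim C\sigma^{-\gamma_0}.
\]
Then $I_\sigma[N]\lesssim C\sigma^{-\max\{\kappa_0y,\gamma_0\}}$ in the same
range, uniformly in $C$.
\end{lemma}

\begin{proof}
By \eqref{deriv}, for a suitable $\kappa_1=\kappa_0y+O(1/q)$,
\[
-\frac{\mathrm d}{\mathrm d\sigma}\big(\sigma^{\kappa_1}I_\sigma[N]\big)
\le y\sigma^{\kappa_1-1}I_\sigma[R_\sigma].
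\]
Integrate over $[\sigma,1]$, and use $\sigma^{-O(1/q)}\log(\e/\sigma)\lesssim1$.
\end{proof}

Note that $I_1[9^h]=\exp\big(9\int\e^{-t}\dd\nu\big)\ll1$. By \eqref{triv}, the
hypothesis on $I_1[N]$ therefore holds with $C=1$, and also with
$C=|\Omega|^{1/s}$ when $N=N_2(\Omega)$.

\begin{lemma}\label{kappa}
We have $\kappa(\vt)\le4$ always, and $\kappa(\vt)\le3$ if $r_{jk}\ge2$. For
$|\vt|\ge q\sigma$, we have $\kappa(\vt)\le(1+2\pi/q)\,m(s)$.
\end{lemma}

\begin{proof}
The first bound is clear. By convexity,
$f(u)^2\le1+\frac{15}4|1+\e^{iu}|^2$. If $r_{jk}\ge2$, then
$\E|1+\zeta\e^{-it\vt}|^2=2$, and so $\kappa(\vt)^2\le17/2$ because $s\le2$.
Lastly, put $\epsilon=\sigma/|\vt|$. The density of $t\vt$ modulo $2\pi$ is at
most $\sum_{n\ge0}\epsilon\e^{-2\pi n\epsilon}\le\epsilon+1/(2\pi)$.
\end{proof}

Denote by $\langle\psi\rangle$ the mean of a $2\pi$-periodic function $\psi$, and
set
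\[
\varphi_s:=(f/m(s))^s,\qquad D(s):=\langle\varphi_s\log\varphi_s\rangle .
\]
Then $\langle\varphi_s\rangle=1$, and a direct computation gives
\begin{equation}\label{crit}
\frac{\mathrm d}{\mathrm ds}\Big\{y\,m(s)+\frac1s\Big\}
=\frac{y\,m(s)D(s)-1}{s^2}.
\end{equation}

\begin{lemma}\label{num}
We have $3.0018<\lambda(1)<3.0026$. The set of $y>0$ with
$\lambda(y)>\max\{y+2,3y\}$ is an open interval contained in $(0.998,1.006)$. For
$y$ in this interval, the minimum defining $\lambda(y)$ is attained at a point
$s\in(1,2)$, and $y\,m(s)D(s)=1$.
\end{lemma}

\begin{proof}
The mean of $|1+\e^{i\vt}|^{2s}$ is $\Gamma(2s+1)/\Gamma(s+1)^2$. On the arc
$2\pi/3\le\vt\le\pi$, substitute $v=2\cos(\vt/2)$ and expand
$(1-v^2/4)^{-1/2}$. This gives
\[
m(s)^s=\frac{\Gamma(2s+1)}{\Gamma(s+1)^2}+\frac13
-\frac1\pi\sum_{k\ge0}\binom{2k}k\frac{16^{-k}}{2s+2k+1}.
\]
Evaluating this formula and its derivative at $s=2$, we find
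\begin{align*}
\langle f^2\rangle&=\frac{13}3+\frac{7\sqrt3}{2\pi}=6.262984\ldots,\\
\langle f^2\log f\rangle&=7+\frac2\pi\sum_{k\ge0}\binom{2k}k
\frac{16^{-k}}{(2k+5)^2}=7.027303\ldots
\end{align*}
Hence $m(2)=2.502595\ldots$ and $D:=D(2)=0.40941\ldots$, so that
$m(2)D=1.0246\ldots$ In particular $\lambda(1)\le m(2)+\frac12<3.0026$.

Jensen's inequality for the density $\varphi_2$ gives
\[
m(s)^s\ge\exp\langle\varphi_2\log(f^s/\varphi_2)\rangle,\qquad\text{that is,}
\qquad m(s)\ge m(2)\e^{D(1/2-1/s)}.
\]
Therefore
\[
\lambda(1)\ge\min_{v\in\R}\big\{v+m(2)\e^{D(1/2-v)}\big\}
=\frac12+\frac{1+\log(m(2)D)}D=3.00186\ldots
\]

The set in the statement is an open interval because $\lambda$ is concave. On it
we have $y\,m(2)+\frac12>\max\{y+2,3y\}$, which forces $0.998<y<1.006$. For such
$y$, the point $s=1$ is not a minimum, since $y\,m(1)+1>y\,m(2)+\frac12$. Nor is
$s=2$, since \eqref{crit} is positive there.
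\end{proof}

\section{Estimation of $N_2$ and $N_1$}

Put $\gamma_s:=\max\{\gamma,\ y\,m(s)+1/s\}$. The goal of this section is the
following bound for the mean squares along lines.

\begin{theorem}\label{lines}
For each ordering of $\{0,1,2\}$, and uniformly for $1/L\le\sigma\le1$,
\[
I_\sigma[N_1]\lesssim\sigma^{-\max\{2y,\,\gamma_s-1\}}.
\]
\end{theorem}

\subsection{Estimation of $N_2$}

\begin{proposition}\label{N2}
Uniformly for $1/L\le\sigma\le1$, we have
$I_\sigma[N_2(\R)]\lesssim\sigma^{1/s-\gamma_s}$.
\end{proposition}

\begin{proof}
Parseval's formula gives $\|V\|_1=2\pi N_3$, and the Cauchy--Schwarz inequality
in $b$ gives $\|V\|_\infty\le4\Lambda N_3$. Hence
\begin{equation}\label{V}
\|V\|_{L^s(\Omega)}\ll|\Omega|^{1/s}\Lambda N_3,\qquad
\|V\|_{L^s(\R)}\ll\Lambda^{1-1/s}N_3 .
\end{equation}

We first treat a bounded interval $\Omega$, independent of $\sigma$. Let
$\kappa_0=3$ if $r_{jk}\ge2$, and $\kappa_0=4$ otherwise. In both cases
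$\kappa_0y\le\gamma$. By Lemmas~\ref{rec2} and~\ref{kappa},
\[
N_2(\Omega)^+\le\{\kappa_0+O(1/q)\}N_2(\Omega)
+O\big(\sigma_*|\Omega|^{1/s}\Lambda N_3\big).
\]
By \eqref{Lam} and Lemma~\ref{N3}, the value of $I_\sigma$ at the last term is
$\lesssim|\Omega|^{1/s}\sigma^{-\gamma}$. Lemma~\ref{ode} now gives, uniformly in
$\Omega$ and $\sigma$,
\begin{equation}\label{window}
I_\sigma[N_2(\Omega)]\lesssim|\Omega|^{1/s}\sigma^{-\gamma}.
\end{equation}

Next we take $\Omega=\R$, and separate the frequencies $|\vt|\le q\sigma$ from
the others. Lemmas~\ref{rec2} and~\ref{kappa}, with \eqref{V}, give
\[
N_2(\R)^+\le\{m(s)+O(1/q)\}N_2(\R)
+O\big(N_2([-q\sigma,q\sigma])+\sigma_*\Lambda^{1-1/s}N_3\big).
\]
By \eqref{window}, \eqref{Lam} and Lemma~\ref{N3}, the value of $I_\sigma$ at the
error term is $\lesssim\sigma^{1/s-\gamma}$. A second application of
Lemma~\ref{ode} yields the exponent $\max\{y\,m(s),\gamma-1/s\}=\gamma_s-1/s$.
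\end{proof}

\subsection{Proof of Theorem \ref{lines}}

By \eqref{Lam}, Lemma~\ref{N3} and Proposition~\ref{N2},
\[
\sigma_*I_\sigma\big[N_3+\Lambda^{1/s}N_2(\R)\big]\lesssim\sigma^{1-\gamma_s}.
\]
The theorem follows from Lemmas~\ref{rec1} and~\ref{ode}, with $\kappa_0=2$.\qed

\section{Proof of Theorem \ref{upper}}

Lemma~\ref{rec0}, Theorem~\ref{lines} and Lemma~\ref{ode} with $\kappa_0=1$ give
\[
I_\sigma[N_0]\lesssim\sigma^{-\max\{y,\ 2y-1,\ \gamma_s-2\}}.
\]
The middle term may be dropped, since it is the average of $y$ and $3y-2$, and
$3y\le\gamma_s$. By Lemma~\ref{sup},
\[
\gS\lesssim xL^{\max\{y-1,\ \gamma-3,\ y\,m(s)+1/s-3\}}.
\]
If $r_{12}\ge2$, then $\gamma=3y$, and we choose $s$ to attain $\lambda(y)$. If
$r_{12}=1$, then $\gamma-3=\max\{4y-3,5y-4\}$, and we choose $s=1$. In that case
the last term is redundant, because
\[
(\rho+2)y-2\le\tfrac52y-2=\tfrac12(y-1)+\tfrac12(4y-3).
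\]
In both cases we obtain $\gS\lesssim xL^{\beta(y,\bchi)}$.\qed

\section{Proof of Theorem \ref{lower}}

\subsection{Reduction, and the linear exponents}

Put $L_1:=L/(\log L)^2$. Let $\mathcal P$ be the set of primes with
$t_0<\log p\le L_1$, and $\mathcal Q$ the set of products of distinct primes of
$\mathcal P$. For a function $\Phi\ge0$ on $\mathcal Q$, write
\[
\Sigma(\Phi):=\sum_{n\in\mathcal Q}\frac{g(n)\Phi(n)}n .
\]

\begin{lemma}\label{transfer}
Let $a\in\{0,2\}$. Suppose that $\Phi(n)\ll9^{\omega(n)}$ on $\mathcal Q$, and
that $\Phi(n)\ll L^a\Delta_3(n,\bchi)^2$ for $n\in\mathcal Q$, $n\le x$. Then
$\Sigma(\Phi)\ll L^{a+1}\gS/x+L^{-2}$.
\end{lemma}

\begin{proof}
An integer $n>x^{1/3}$ in $\mathcal Q$ has more than $\frac13(\log L)^2$ prime
factors. Such integers therefore contribute
\[
\ll2^{-(\log L)^2/3}\prod_{p\le x}(1+18A/p)\ll L^{-2}.
\]
If $p>n$, then $\Delta_3(np,\bchi)\ge\Delta_3(n,\bchi)$, since for $n$ it suffices
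to consider boxes contained in $(0,n]^2$. Hence, by \eqref{class},
\[
\gS\ge\sum_{n\le x^{1/3}}g(n)\Delta_3(n,\bchi)^2\sum_{\sqrt x<p\le x/n}g(p)
\gg\frac xL\sum_{n\le x^{1/3}}\frac{g(n)\Delta_3(n,\bchi)^2}n .\qedhere
\]
\end{proof}

Taking $\Phi=1$ and $a=0$ gives $\gS\gtrsim xL^{y-1}$, by \eqref{ps}.

Next, following \cite[\S5]{L2}, take
\[
\Phi(n):=\int_{[0,1]^2}\prod_{p\mid n}
|1+\chi_1(p)p^{i\vt_1}+\chi_2(p)p^{i\vt_2}|^2\dd\vt_1\dd\vt_2 .
\]
For $n\le x$, the function $\bu\mapsto\Delta_3(n,\bchi,\bu,(1,1))$ is supported
in $[-1,L]^2$. Parseval's formula therefore allows $a=2$. By \eqref{ps},
\[
\Sigma(\Phi)\asymp\Big(\frac{L_1}{t_0}\Big)^{3y}\int_{[0,1]^2}
\exp\Big(2y\mathbf 1_{r_{12}=1}\int_{t_0}^{L_1}
\frac{\cos((\vt_1-\vt_2)t)}t\dd t\Big)\dd\vt_1\dd\vt_2 .
\]
If $r_{12}\ge2$, this gives $\gS\gtrsim xL^{3y-3}$. If $r_{12}=1$, the strip
$|\vt_1-\vt_2|\le1/L$ gives $\Sigma(\Phi)\gtrsim L^{5y-1}$, and so
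$\gS\gtrsim xL^{5y-4}$.

Still assuming $r_{12}=1$, let $n\in\mathcal Q$ with $n\le x$. Some interval
$[z,z\sqrt\e\,]$ contains $\gg2^{\omega(n)}/L$ divisors of $n$. Choose a box of
the kind defining $\Delta_3(n,\bchi)$ which contains
$[z,z\sqrt\e\,]\times[n/(z\sqrt\e\,),n/z]$. For every pair in this box with
$d_1d_2\mid n$, we have $n/(d_1d_2)\le\e^2<T$, hence $d_1d_2=n$. All the terms of
the sum are thus equal to $\chi_1(n)$, and
$\Delta_3(n,\bchi)\gg2^{\omega(n)}/L$. Lemma~\ref{transfer} with
$\Phi(n)=4^{\omega(n)}$ and $a=2$ gives $\gS\gtrsim xL^{4y-3}$.

It remains to prove that $\gS\gtrsim xL^{\lambda(y)-3}$ when
$\lambda(y)>\max\{y+2,3y\}$.

\subsection{The maximum of an Euler product}

Let $\Theta:=[1,1+1/\log L]$. For a $2\pi$-periodic function $\psi$ and
$p\in\mathcal P$, write $\psi_p(\vt):=\psi(\arg\chi_2(p)+\vt\log p)$. From now on,
\[
\Phi(n):=\sup_{\vt\in\Theta}\prod_{p\mid n}f_p(\vt)\le4^{\omega(n)}.
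\]

\begin{lemma}\label{select}
For $n\in\mathcal Q$ with $n\le x$, we have $\Phi(n)\ll L^2\Delta_3(n,\bchi)^2$.
\end{lemma}

\begin{proof}
Given $\vt\in\Theta$, let $d$ be the product of the primes $p\mid n$ with
$f_p(\vt)>1$. Then
\[
\prod_{p\mid n}f_p(\vt)=\Big|\sum_{d_2\mid d}\chi_2(d_2)d_2^{i\vt}\Big|^2 .
\]
In the definition of $\Delta_3(n,\bchi)$, we may choose the first interval so
that $n/d$ is the only integer in it. Hence the sum of $\chi_2(d_2)$ over the
divisors $d_2$ of $d$ in any interval $(\e^u,\e^{u+v}]$ with $v\le1$ has modulus
at most $\Delta_3(n,\bchi)$. Cover $[1,d]$ by $O(L)$ such intervals, and sum by
parts on each.
\end{proof}

\begin{lemma}\label{corr}
Let $\psi$ be a fixed continuous, piecewise $C^2$, $2\pi$-periodic function. For
$\vt,\vt'\in\Theta$ and $t_0\le\ell\le\ell'\le L_1$,
\begin{equation}\label{one}
\sum_{\ell<\log p\le\ell'}\frac{g(p)}p\psi_p(\vt)
=y\langle\psi\rangle\log\frac{\ell'}\ell+O(1).
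\end{equation}
If moreover $\ell|\vt-\vt'|\ge1$, then
\begin{equation}\label{two}
\sum_{\ell<\log p\le\ell'}\frac{g(p)}p\psi_p(\vt)\psi_p(\vt')
=y\langle\psi\rangle^2\log\frac{\ell'}\ell+O(1).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of $\psi$ are $O(1/(1+k^2))$. Truncating the Fourier
series at $|k|\le\frac14\log L$ changes $\psi$ by $O(1/\log L)$, and so changes
each sum by $O(1)$.

In \eqref{two}, the term of index $(j,k)$ involves $\chi_2(p)^{j+k}p^{i\xi}$ with
$\xi=j\vt+k\vt'$. If $j+k\ne0$, then $|\xi|\ge|j+k|-\frac12\ge\frac12$. If
$j=-k\ne0$, then $|\xi|\ge1/\ell$. In both cases the integral in \eqref{ps} is
$\ll1/(\ell|\xi|)\ll1$. These terms therefore contribute $O(1)$ in all, and
$(j,k)=(0,0)$ gives the main term. The proof of \eqref{one} is the same, with
$k=0$.
\end{proof}

\begin{proposition}\label{max}
If $s\in(1,2)$ satisfies $y\,m(s)D(s)=1$, then
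$\Sigma(\Phi)\gtrsim L^{y\,m(s)+1/s}$.
\end{proposition}

\begin{proof}
Write $M:=m(s)$, $\varphi:=\varphi_s$ and $a_p:=Mg(p)/p$. Let $n\in\mathcal Q$ be
random, the events $p\mid n$ being independent with probabilities $a_p/(1+a_p)$.
We now use $\PP$ and $\E$ for this law. For $t_0\le\ell\le L_1$, put
\[
Z_\vt(\ell):=\prod_{p\mid n,\ \log p\le\ell}\varphi_p(\vt),\qquad
Z_\vt:=Z_\vt(L_1).
\]
Then
\begin{equation}\label{tilt}
\Sigma(\Phi)=\prod_{p\in\mathcal P}(1+a_p)\;\E\sup_{\vt\in\Theta}Z_\vt^{1/s}
\gtrsim L^{yM}\,\E\sup_{\vt\in\Theta}Z_\vt^{1/s}.
\end{equation}
We shall show that $\sup Z_\vt\gtrsim L$ with probability $\gtrsim1$.

For bounded numbers $b_p\ge0$,
\begin{equation}\label{prod}
\E\prod_{p\mid n}b_p=\prod_{p\in\mathcal P}\frac{1+a_pb_p}{1+a_p}
\asymp\exp\sum_{p\in\mathcal P}a_p(b_p-1).
\end{equation}
As $\langle\varphi\rangle=1$, \eqref{one} gives $\E Z_\vt(\ell)\asymp1$.

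Let $\PP_\vt$ be the probability with density $Z_\vt/\E Z_\vt$ with respect to
$\PP$. Under $\PP_\vt$, the events $p\mid n$ are again independent, with
probabilities $a_p\varphi_p(\vt)+O(1/p^2)$. The function $\log\varphi$ is
bounded. By \eqref{one} with $\psi=\varphi\log\varphi$, the variable
$\log Z_\vt(\ell)$ has mean
\[
yMD(s)\log(\ell/t_0)+O(1)=\log\ell+O(q)
\]
under $\PP_\vt$, and its variance is $O(\log L)=O(q^2)$. By Kolmogorov's maximal
inequality, there is a constant $C$ such that the event
\[
\mathcal G_\vt:=\big\{\,|\log Z_\vt(\ell)-\log\ell|\le Cq
\ \text{ for all }\ell\in[t_0,L_1]\,\big\}
\]
has $\PP_\vt(\mathcal G_\vt)\ge\frac12$. Consequently
\[
W:=\int_\Theta Z_\vt\mathbf 1_{\mathcal G_\vt}\dd\vt
\qquad\text{satisfies}\qquad\E W\gg1/\log L .
\]

To bound $\E W^2$, let $\vt\ne\vt'$ and put
\[
\ell=\ell(\vt,\vt'):=\min\big\{L_1,\ \max(t_0,1/|\vt-\vt'|)\big\}.
\]
On $\mathcal G_{\vt'}$ we have $Z_{\vt'}(\ell)\le\e^{Cq}\ell$. By independence,
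\[
\E\big[Z_\vt Z_{\vt'}\mathbf 1_{\mathcal G_{\vt'}}\big]
\le\e^{Cq}\ell\cdot\E Z_\vt(\ell)\cdot
\E\prod_{p\mid n,\ \log p>\ell}\varphi_p(\vt)\varphi_p(\vt')\ll\e^{Cq}\ell .
\]
Indeed, the last product is empty if $\ell=L_1$. Otherwise $\ell|\vt-\vt'|\ge1$,
and its mean is $O(1)$ by \eqref{prod} and \eqref{two}. It follows that
\[
\E W^2\ll\e^{Cq}\iint_{\Theta^2}\ell(\vt,\vt')\dd\vt\dd\vt'
\ll\e^{Cq}(t_0+\log L)\lesssim1 .
\]
By the Cauchy--Schwarz inequality, $\PP(W>0)\ge(\E W)^2/\E W^2\gtrsim1$. When
$W>0$, some event $\mathcal G_\vt$ occurs, and then $Z_\vt\ge\e^{-Cq}L_1$. Thus
$\E\sup Z_\vt^{1/s}\gtrsim L^{1/s}$, and \eqref{tilt} gives the result.
\end{proof}

\subsection{End of the proof}

Suppose that $\lambda(y)>\max\{y+2,3y\}$. By Lemma~\ref{num}, the minimum
defining $\lambda(y)$ is attained at a point $s$ to which Proposition~\ref{max}
applies. Hence $\Sigma(\Phi)\gtrsim L^{\lambda(y)}$. Lemmas~\ref{select}
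and~\ref{transfer} then give $\gS\gtrsim xL^{\lambda(y)-3}$. With the bounds of
Section~5.1, this proves Theorem~\ref{lower}.\qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ABH} L.-P. Arguin, D. Belius and A. J. Harper,
\emph{Maxima of a randomized Riemann zeta function, and branching random walks},
Ann. Appl. Probab. \textbf{27} (2017), 178--215.

\bibitem{Br} M. Bramson,
\emph{Maximal displacement of branching Brownian motion},
Comm. Pure Appl. Math. \textbf{31} (1978), 531--581.

\bibitem{BT1} R. de la Bret\`eche and G. Tenenbaum,
\emph{Oscillations localis\'ees sur les diviseurs},
J. London Math. Soc. (2) \textbf{85} (2012), 669--693.

\bibitem{BT2} R. de la Bret\`eche and G. Tenenbaum,
\emph{Two upper bounds for the Erd\H os--Hooley Delta-function},
arXiv:2210.13897.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors},
Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

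\bibitem{Ha} A. J. Harper,
\emph{Moments of random multiplicative functions, I: Low moments, better than
squareroot cancellation, and critical multiplicative chaos}, arXiv:1703.06654.

\bibitem{H} C. Hooley,
\emph{On a new technique and its applications to the theory of numbers},
Proc. London Math. Soc. (3) \textbf{38} (1979), 115--151.

\bibitem{KT} D. Koukoulopoulos and T. Tao,
\emph{An upper bound on the mean value of the Erd\H os--Hooley Delta function},
arXiv:2306.08615.

\bibitem{L1} A. Lartaux,
\emph{Moments de la fonction Delta de Hooley associ\'ee \`a un caract\`ere},
Acta Arith. \textbf{198} (2021), 359--375.

\bibitem{L2} A. Lartaux,
\emph{Sur la fonction Delta de Hooley associ\'ee \`a des caract\`eres},
J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 75--126.
Statements are quoted from arXiv:2102.06252.

\end{thebibliography}
\end{document}
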